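\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One Spraying Hop Suffices:\\ Optimal Worst-Case Throughput on Universal Connection Schedules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a reconfigurable network, $N$ nodes are connected by a sequence of matchings that is fixed before the traffic is known. At latency $O(hN^{1/h})$, oblivious routing can guarantee throughput of about $\frac{1}{2h}$, because Valiant load balancing doubles the length of every path. Throughput close to $\frac{1}{h+1}$ was known to be possible only with high probability, over a random schedule or a random demand.

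We show that it is possible in the worst case. There is a single schedule on which, for every $h\le\log_2N$ and every time-varying demand, online demand-aware routing achieves throughput $\frac{1-\eps}{h+1}$ with maximum latency $O_\eps(hN^{1/h})$. This schedule matches every other schedule, under any routing, up to a factor $1-2\eps$ in throughput and a constant factor in latency. In particular, the optimal latency at any fixed throughput $r<\frac12$ with $1/r\notin\Z$ is $\Theta(N^{1/(\lfloor 1/r\rfloor-1)})$. For each fixed $h$ we also give an explicit schedule with a decentralized protocol. On that schedule even oblivious routing reaches rate $\frac1{h+1}$ for every demand, if it may drop an $\eps$ fraction of the traffic. Finally, we remove the same factor of two in static networks: for every fixed $d\geq3$, a random $d$-regular graph has worst-case throughput $(1+o(1))\,d/\log_{d-1}N$, which is asymptotically the largest possible for its degree.
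\end{abstract}

\section{Introduction}

A reconfigurable network connects its nodes by a different matching in each timestep. Datacenter traffic changes too quickly for the switches to follow it, so the sequence of matchings, called the connection schedule, is fixed in advance. Data can wait for a path with few hops, which saves bandwidth, or take a path with many hops, which saves time. The basic question is how much throughput a fixed schedule can guarantee within a given latency.

Amir et al.~\cite{orn} answered this question when the routing is also oblivious to the traffic. Within latency $O(hN^{1/h})$, any two nodes can be joined by $h$ hops. To balance the load for every demand, however, an oblivious protocol needs $2h$ hops. As in Valiant load balancing (VLB)~\cite{vb}, it uses $h$ spraying hops to reach a random node and $h$ more to reach the destination. The throughput is then $\frac1{2h}$. Baral et al.~\cite{universal} constructed \emph{universal} schedules, which approximately attain this throughput for many values of $h$ at once.

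The second set of $h$ hops doubles the bandwidth that must be installed. Wilson et al.~\cite{breaking} showed that a single spraying hop is usually enough, giving throughput close to $\frac1{h+1}$. Their guarantees hold with high probability over a random demand, or over a random schedule chosen independently of the demand. They leave open the possibility that every fixed schedule has demands which force $2h$ hops, however those demands are routed.

We show that this is not the case. The factor of two comes from oblivious routing, and an oblivious schedule does not have to pay it.

\begin{description}
\item[A universal schedule for worst-case demands.] One schedule guarantees throughput $\frac{1-\eps}{h+1}$ at latency $O_\eps(hN^{1/h})$ for all $h$. The demand may change in every timestep and may be chosen by an adversary who knows the schedule. This tradeoff is optimal.
\item[A deterministic, decentralized design.] For each fixed $h$, the same tradeoff is attained by an explicit schedule, on which sources choose their paths using one-bit congestion signals.
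\item[Static networks.] Random regular graphs of any fixed degree route every demand asymptotically as well as any graph of that degree routes the uniform demand.
\end{description}

\subsection{Summary of results and techniques}

The model is defined in Section~\ref{sec:defs}. It is that of~\cite{orn,universal}, except that routing may depend on the demands seen so far. As for the semi-oblivious designs of~\cite{breaking}, latency counts the time that data spends in the network, and we do not charge for computation or control messages.

\begin{thm}\label{thm:main}
Let $\eps\in(0,1)$, and let $N$ be sufficiently large.
\begin{enumerate}
\item \textbf{(Universal schedule)} With probability at least $1-1/N$, a periodic schedule of $O_\eps(N)$ independent uniformly random permutations has the following property. For every integer $1\le h\le\log_2N$, an online polynomial-time protocol guarantees throughput $\frac{1-\eps}{h+1}$ with maximum latency $O(\eps^{-7}hN^{1/h})$.
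\item \textbf{(Optimality)} Suppose that some schedule on $N$ nodes, with some protocol that need not be online, guarantees throughput $r\in(0,\frac12]$ with maximum latency $L$. Then one of the protocols in part 1 guarantees throughput $(1-2\eps)r$ with maximum latency $O(\eps^{-8}L)$.
\item \textbf{(Deterministic and decentralized)} Fix $h\ge2$, and let $N$ be a sufficiently large power of $2^h$. One can compute in time $\mathrm{poly}(N)$ a schedule that supports the following two protocols, both with maximum latency $O_{h,\eps}(N^{1/h})$.
\begin{enumerate}
\item An oblivious protocol which, for every demand function of rate $\frac1{h+1}$, delivers a $1-\eps$ fraction of each period's demand when links discard their excess flow.
\item An online protocol which guarantees throughput $\frac{1-\eps}{h+1}$. In each period, the sources probe their candidate paths in $O(\log N)$ rounds, and each link answers with one bit per round.
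\end{enumerate}
\end{enumerate}
\end{thm}

The constants in parts 1 and 2 are absolute. The randomness in part 1 serves only to select the schedule. Once it is selected, the guarantee holds for all demands.

\begin{cor}\label{cor:exponent}
Fix $r\in(0,\frac12)$ with $1/r\notin\Z$. The least maximum latency with which a schedule on $N$ nodes can guarantee throughput $r$ is $\Theta_r\big(N^{1/(\lfloor1/r\rfloor-1)}\big)$, for both online and offline routing.
\end{cor}

The corresponding exponent for oblivious routing is $1/\lfloor\frac1{2r}\rfloor$~\cite{orn}. Some values of the optimal latency are compared below.
\begin{center}
\begin{tabular}{l|cccc}
Guaranteed throughput & $0.30$ & $0.24$ & $0.19$ & $0.14$\\\hline
Oblivious routing~\cite{orn} & $N$ & $N^{1/2}$ & $N^{1/2}$ & $N^{1/3}$\\
Demand-aware routing (Corollary~\ref{cor:exponent}) & $N^{1/2}$ & $N^{1/3}$ & $N^{1/4}$ & $N^{1/6}$
\end{tabular}
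\end{center}

For a static graph $G$, regard each edge as two opposite links of unit capacity. The \emph{worst-case throughput} $r(G)$ is the largest $r$ such that every demand matrix with row and column sums at most $r$ can be routed as a fractional multicommodity flow.

\begin{thm}\label{thm:static}
Fix $d\ge3$. Every $d$-regular graph on $N$ nodes has $r(G)\le(1+o(1))\,d/\log_{d-1}N$. A uniformly random $d$-regular graph has $r(G)\ge(1-o(1))\,d/\log_{d-1}N$ with probability $1-o(1)$.
\end{thm}

The obstacle to a worst-case guarantee is a union bound over $N!$ permutation demands. The probability that a given demand overloads some link is far larger than $1/N!$. We consider a different event, namely that a noticeable \emph{fraction} of the flow cannot be accommodated. Spraying over $F$ random permutations involves $NF$ random choices, and we show that this event has probability $e^{-\Omega(NF)}$. That is small enough once $F$ is a large multiple of $\log N$. Since $hN^{1/h}\ge e\ln N$, such an $F$ is available at every point of the tradeoff.

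It remains to prevent the losses from falling on a few unlucky pairs. In Section~\ref{sec:reduction} we analyze an admission procedure whose loss is small on every prefix of every ordering of the pairs. The minimax theorem then spreads the loss evenly, and rescaling removes it. This reduces worst-case demands to the uniform demand at the cost of one hop. Section~\ref{sec:random} routes the uniform demand on a random schedule at every time scale, and Section~\ref{sec:lower} proves optimality.

In Section~\ref{sec:derand} we replace the random spraying hop by a linear randomness extractor. In Section~\ref{sec:static} we treat static graphs of constant degree. These have too little randomness for a union bound over permutations, so we take the union bound over sparse samples of the demand and then average the resulting flows.

\subsection{Related work}

\textbf{Tradeoffs in reconfigurable networks.}
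The closest work is that of Wilson et al.~\cite{breaking}, from which we take the single spraying hop. Their designs are tailored to one constant throughput, exist for infinitely many $N$, and lose logarithmic factors in latency. Their demand-aware design handles time-stationary demands and, for the demands on which one spraying hop fails, falls back to latency $\tilde O(N)$. They also prove a lower bound, of which Section~\ref{sec:lower} gives a short version suited to our definitions. Our contribution is the matching upper bound.

The universal schedules of Baral et al.~\cite{universal} consist of cyclic shifts and use oblivious routing. They have throughput $\frac{1-\eps}{2h}$ with a logarithmic loss in latency, or throughput $\frac1{2h}-\eps$ without that loss. Baral et al.\ ask how to analyze products of averaged permutation matrices for schedules that are not shifts. Lemma~\ref{lem:mix} does this for uniformly random permutations. Other recent work~\cite{bentert,occamy} adapts the topology itself to the demand, which our model does not allow.

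\textbf{Switching networks.}
Pippenger and Yao~\cite{py} showed that rearrangeable networks of depth $k$ need only about $N^{1+1/k}$ edges, which saves the factor of two in depth incurred by the classical recursive constructions. Wigderson and Zuckerman~\cite{wz} used extractors to build explicit nonblocking networks of small depth, and Arora, Leighton and Maggs~\cite{alm} used expansion for distributed path selection. These networks leave a large share of their edges idle. Our problem requires a $1-\eps$ fraction of the total capacity to be used.

\textbf{Random regular topologies.}
The worst-case throughput of a bounded-degree expander is $\Theta(1/\log N)$~\cite{lr}. The related edge-disjoint paths problem on random regular graphs is also understood up to a constant factor~\cite{fz}. Random regular graphs have been proposed as datacenter topologies~\cite{jellyfish,rng}, and Singla, Godfrey and Kolla~\cite{sgk} observed experimentally that they come close to a path-length bound on throughput. Applying VLB proves half of that bound for worst-case traffic. Theorem~\ref{thm:static} proves the full bound asymptotically.

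\section{Definitions}\label{sec:defs}

\begin{dfn}
A \emph{connection schedule} with period $T$ is a $T$-periodic sequence $\bm\sigma=(\sigma_t)_{t\in\Z}$ of permutations of $[N]$. Its \emph{virtual topology} is a directed multigraph on $[N]\times\Z$. From each vertex $(a,t)$ there is a \emph{physical edge} to $(\sigma_t(a),t+1)$, of capacity $1$, and a \emph{virtual edge} to $(a,t+1)$, of unlimited capacity. The \emph{hops} of a path are its physical edges. A path from $(a,t)$ to $(b,t')$ has \emph{latency} $t'-t$.
\end{dfn}

\begin{dfn}
A \emph{flow} $f$ assigns nonnegative weights to paths. Its \emph{value} $|f|$ is the total weight, and its \emph{load} $f(e)$ is the weight of the paths through $e$. It is \emph{feasible} if no physical edge has load above $1$. A \emph{subflow} $g\le f$ gives each path at most the weight that $f$ gives it.
\end{dfn}

In norms and inner products, a flow stands for its vector of loads on physical edges. We write $\norm{\cdot}$ for the Euclidean norm, $x^+$ for the coordinatewise positive part of $x$, and $\bm u$ for the uniform distribution on $[N]$.

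\begin{dfn}
A \emph{demand function} specifies an amount $D(a,b,t)\ge0$ to be sent from $(a,t)$ to node $b$. It has \emph{rate} $r$ if every matrix $D(\cdot,\cdot,t)$ has row and column sums at most $r$.
\end{dfn}

\begin{dfn}
A \emph{routing protocol} maps demand functions to flows that serve them. It is \emph{online} if its behavior through time $t$ depends only on the demands up to time $t$. It is \emph{oblivious} if it divides $D(a,b,t)$ among paths in proportions that do not depend on $D$. It \emph{guarantees throughput $r$ with maximum latency $L$} if, for every demand function of rate $r$, its flow is feasible and uses only paths of latency at most $L$.
\end{dfn}

We will use the fact that a nonnegative matrix with row and column sums at most $1$ is a convex combination of partial permutation matrices.

\section{Reducing Worst-Case Demands to the Uniform Demand}\label{sec:reduction}

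This section shows that one random hop turns a good routing of the uniform demand into an almost equally good routing of every permutation. The argument applies to any finite network.

\begin{dfn}\label{def:balanced}
A \emph{$(\mu,\beta)$-balanced routing} is a family of flows $f_{cb}$ from $c$ to $b$, for $c,b\in[N]$, each of value at most $1$, such that:
\begin{enumerate}
\item[(a)] $\frac1N\sum_c|f_{cb}|\ge1-\beta$ for every $b$;
\item[(b)] $\frac1N\sum_{c,b}f_{cb}(e)\le\mu$ for every physical edge $e$;
\item[(c)] $\norm{f_{cb}}^2\le\beta^6$ for all $c,b$.
\end{enumerate}
\end{dfn}

Condition (c) says that each flow is divided among many paths with little overlap.

\begin{thm}\label{thm:reduction}
Let $0<\beta\le\frac1{10}$, $N\ge\beta^{-2}$ and $F\ge6\beta^{-2}\ln N$. Fix a $(\mu,\beta)$-balanced routing, and let $\rho_1,\dots,\rho_F$ be independent uniformly random permutations of $[N]$. With probability at least $1-2N^{-4}$, the following holds for every permutation $\pi$. There are subflows $g_{a,s}\le f_{\rho_s(a),\pi(a)}$, for $a\in[N]$ and $s\in[F]$, such that
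\[
\sum_s|g_{a,s}|\ge(1-3\beta)F\quad\text{for every }a,
\qquad
\sum_{a,s}g_{a,s}(e)\le F\mu+6\beta\quad\text{for every physical }e.
\]
\end{thm}

\subsection{An Admission Procedure}

Put $\bar f_b=\frac1N\sum_cf_{cb}$ and $\tau=\beta^5$. The procedure receives requests $(c_1,b_1),\dots,(c_n,b_n)$ in order. It maintains a vector $Q$, indexed by physical edges, which records how far the admitted load is ahead of its average. Initially $Q_0=0$. At step $t$, the \emph{price} of a path is the sum of $Q_{t-1}^+(e)$ over its physical edges. The procedure admits the restriction $g_t$ of $f_{c_tb_t}$ to paths of price at most $\tau$, and sets
\[
Q_t=Q_{t-1}+g_t-\bar f_{b_t}.
\]
The \emph{loss} at step $t$ is $1-|g_t|$. Admission by path prices goes back to Awerbuch, Azar and Plotkin~\cite{aap}, and the quadratic potential below is that of Blackwell~\cite{blackwell}.

\begin{lem}\label{lem:admit}
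For every request sequence and every physical edge $e$,
\begin{equation}\label{eq:load}
\sum_tg_t(e)\le\sum_t\bar f_{b_t}(e)+2\beta^3.
\end{equation}
If the $b_t$ are fixed and the $c_t$ are independent and uniform, then the total loss exceeds $3\beta n$ with probability at most $e^{-2\beta^2n}$.
\end{lem}

\begin{proof}
The coordinate $Q(e)$ can increase only when it is at most $\tau$. By (c), it then increases by at most $\beta^3$. Hence $Q_n(e)\le2\beta^3$, which is~\eqref{eq:load}.

For the second claim, let $\E_t$ denote expectation given $c_1,\dots,c_{t-1}$. Set
\[
y_t=\ip{Q_{t-1}^+}{g_t},\qquad X_t=1-|g_t|+y_t/\tau.
\]
Admitted paths have price at most $\tau$, so $0\le y_t\le\tau|g_t|$ and $X_t\in[0,1]$. Rejected paths have price above $\tau$. Using (a), we obtain
\[
\ip{Q_{t-1}^+}{\bar f_{b_t}}=\E_t\ip{Q_{t-1}^+}{f_{c_tb_t}}
\ge\E_t\big[y_t+\tau(|f_{c_tb_t}|-|g_t|)\big]\ge\tau(\E_tX_t-\beta).
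\]
The vectors $g_t$ and $\bar f_{b_t}$ are nonnegative and have squared norm at most $\beta^6=\tau\beta$. Therefore
\[
\norm{Q_t^+}^2\le\norm{Q_{t-1}^++g_t-\bar f_{b_t}}^2
\le\norm{Q_{t-1}^+}^2+2y_t-2\tau(\E_tX_t-\beta)+2\tau\beta.
\]
Summing over $t$ and dividing by $2\tau$ gives $\sum_t\E_tX_t\le\sum_ty_t/\tau+2\beta n$. Equivalently,
\[
\sum_t(1-|g_t|)\le2\beta n+\sum_t(X_t-\E_tX_t).
\]
By the Azuma--Hoeffding inequality, the last sum exceeds $\beta n$ with probability at most $e^{-2\beta^2n}$.
\end{proof}

\subsection{Sharing the Loss}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Consider a list of pairs $(a_1,b_1),\dots,(a_k,b_k)$ with distinct sources and $1\le k\le\beta^2N$. To \emph{run} the list, give the admission procedure the requests $(\rho_s(a_1),b_1)$ for $s=1,\dots,F$, then the $F$ requests of the second pair, and so on.

For each $s$, the tuple $(\rho_s(a_j))_{j\le k}$ is uniform among tuples with distinct entries. Its density with respect to an independent uniform tuple is at most
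\[
\prod_{j<k}(1-j/N)^{-1}\le e^{k^2/N}\le e^{\beta^2k}.
\]
By Lemma~\ref{lem:admit}, the run loses more than $3\beta kF$ with probability at most $e^{\beta^2kF}e^{-2\beta^2kF}\le N^{-6k}$. There are at most $N^{2k}$ lists of length $k$. Thus, except with probability $\sum_{k\ge1}N^{-4k}\le2N^{-4}$, every list of every length $k\le\beta^2N$ loses at most $3\beta kF$. Assume that this holds.

Fix $\pi$ and a set $A$ of at most $\beta^2N$ sources. Each ordering of the pairs $(a,\pi(a))$, $a\in A$, is a list. Running it produces subflows $g_{a,s}$ and losses $\lambda_a=F-\sum_s|g_{a,s}|$. Given weights $w_a\ge0$, order the pairs by nonincreasing weight. Each prefix of this list is itself a list, on which the procedure behaves in the same way. So the first $j$ pairs lose at most $3\beta jF$ in total, for every $j$. Summation by parts gives
\[
\sum_{a\in A}w_a\lambda_a\le3\beta F\sum_{a\in A}w_a.
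\]
By the minimax theorem, there is a distribution over orderings under which every $\lambda_a$ has expectation at most $3\beta F$. Average the subflows over this distribution. Every source in $A$ then has value at least $(1-3\beta)F$. By~\eqref{eq:load}, the load on $e$ is at most $F\sum_{a\in A}\bar f_{\pi(a)}(e)+2\beta^3$.

Finally, partition $[N]$ into at most $3\beta^{-2}$ such sets $A$ and add their flows. By (b), the total load is at most $F\mu+6\beta$.
\end{proof}

\section{Random Permutation Schedule}\label{sec:random}

We now prove Theorem~\ref{thm:main}.1. In view of Theorem~\ref{thm:reduction}, the main task is to find a balanced routing inside a short window of random permutations. We call such a window a \emph{frame}.

\begin{thm}\label{thm:frame}
Let $0<\beta\le\frac1{10}$, $1\le h\le\log_2N$ and $F\ge400\beta^{-7}hN^{1/h}$. Except with probability $O(h^2N^{-3})$, a frame of $F$ independent uniformly random permutations has a $\big((1+\beta)h/F,\ \beta\big)$-balanced routing. Its paths run from the start of the frame to the end and have $h$ hops.
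\end{thm}

The proof needs a mixing estimate whose failure probability is polynomially small in $N$, even when only a constant number of permutations are averaged. We obtain it from a variance bound and the restarting argument of Hoffmann-J{\o}rgensen~\cite{hj}.

\begin{lem}\label{lem:mix}
Let $M$ be the average of $\Lambda$ independent uniformly random $N\times N$ permutation matrices, and let $x$ be a fixed vector whose coordinates sum to zero. Then
\[
\Pr\Big[\norm{Mx}^2>\tfrac{100}{\Lambda}\norm x^2\Big]\le\Big(\frac2{N-1}\Big)^4.
\]
\end{lem}

\begin{proof}
Assume $\norm x=1$. Let $\Pi_1,\Pi_2,\dots$ be the permutation matrices, and put $S_j=\sum_{i\le j}\Pi_ix$. For a fixed vector $y$ whose coordinates sum to zero, $\ip y{\Pi_jx}$ has mean $0$ and variance $\norm y^2/(N-1)$. Hence $W_j=\norm{S_j}^2-j$ is a martingale with increments $2\ip{S_{j-1}}{\Pi_jx}$, and
\[
\E W_\Lambda^2=\sum_{j=1}^\Lambda\frac{4(j-1)}{N-1}\le\frac{2\Lambda^2}{N-1}.
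\]
Kolmogorov's maximal inequality gives $\Pr[\max_{j\le\Lambda}\norm{S_j}>\sqrt{2\Lambda}]\le2/(N-1)$.

Restart the sum from zero whenever its norm exceeds $\sqrt{2\Lambda}$. The terms after a restart are independent of the past, so four restarts occur by time $\Lambda$ with probability at most $(2/(N-1))^4$. Otherwise $S_\Lambda$ is a sum of at most four pieces, each of norm at most $\sqrt{2\Lambda}+1\le2.5\sqrt\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
Let $\Lambda=\lfloor F/h\rfloor$, $\theta=100/\Lambda$ and $K=2\beta^{-7}$. Then $\Lambda\ge100KN^{1/h}$, so $\theta\le1/K$ and $N\theta^h\le K^{-h}$. Divide the first $h\Lambda$ timesteps into $h$ phases of length $\Lambda$. Let $M_i(v,v')$ be the fraction of timesteps in phase $i$ that connect $v$ to $v'$.

Let $\bm e_v$ be a standard basis vector. The vector $M_{i+1}\cdots M_j(\bm e_v-\bm u)$ has coordinate sum zero and is independent of $M_i$. At most $h^2N$ applications of Lemma~\ref{lem:mix} show that, with the stated probability,
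\begin{equation}\label{eq:columns}
\norm{M_i\cdots M_j\bm e_v-\bm u}^2\le\theta^{j-i+1}\qquad\text{for all $i\le j$ and all $v$.}
\end{equation}
In particular, every column of a product of $m\ge0$ consecutive matrices has squared norm at most $\frac1N+\theta^m$.

Let $w_{cb}$ give weight $N\Lambda^{-h}$ to each path from $c$ to $b$ that takes one hop in each phase and no other hops. Define
\[
f_{cb}=\begin{cases}w_{cb}/\max\{1,|w_{cb}|\}&\text{if }\norm{w_{cb}}^2\le\beta^6,\\0&\text{otherwise.}\end{cases}
\]
Condition (c) holds by definition. A physical edge lies on at most $\Lambda^{h-1}$ of the paths, counting all choices of $c$ and $b$. Thus $\frac1N\sum_{c,b}f_{cb}(e)\le1/\Lambda\le(1+\beta)h/F$, which is (b).

To prove (a), fix $b$. We have $|w_{cb}|=N(M_1\cdots M_h)(c,b)$. By~\eqref{eq:columns} and Cauchy--Schwarz,
\[
\frac1N\sum_c\min\{1,|w_{cb}|\}=1-\tfrac12\norm{M_1\cdots M_h\bm e_b-\bm u}_1\ge1-\tfrac12\sqrt{N\theta^h}\ge1-\frac\beta2.
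\]
If $e$ joins $v$ to $v'$ in phase $i$, then
\[
w_{cb}(e)=\frac N\Lambda\,(M_1\cdots M_{i-1})(c,v)\,(M_{i+1}\cdots M_h)(v',b).
\]
Each node is the head of $\Lambda$ edges in each phase. Summing the squares first over $c$ and then over $e$ gives
\[
\frac1N\sum_c\norm{w_{cb}}^2
\le\frac N\Lambda\sum_{i=1}^h\Big(\frac1N+\theta^{i-1}\Big)\Big(\frac1N+\theta^{h-i}\Big)
\le\frac5\Lambda+\frac{hK^{-h}}{100}\le\frac1K=\frac{\beta^7}2.
\]
By Markov's inequality, $\norm{w_{cb}}^2>\beta^6$ for at most a $\beta/2$ fraction of the nodes $c$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
Set $\beta=\eps/10$. Let $F_h$ be the least power of two that is at least $400\beta^{-7}hN^{1/h}$, and let the period be $T=2F_1$. For $1\le h\le\log_2N$ we have $e\ln N\le hN^{1/h}\le N$. Hence $F_h\ge6\beta^{-2}\ln N$, and $2F_h$ divides $T$.

For each $h$, divide time into frames of length $F_h$. Two consecutive frames consist of independent permutations. Apply Theorem~\ref{thm:frame} to the second. Then condition on the second and apply Theorem~\ref{thm:reduction}, taking $\rho_1,\dots,\rho_{F_h}$ to be the permutations of the first. Over all $h$ and all frames in a period, the probability of any failure is $O(TN^{-3}\log^3N)$, which is at most $1/N$ for large $N$.

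Assume that there is no failure. Fix $h$ and write $F=F_h$. Given a permutation $\pi$, source $a$ sends $|g_{a,s}|$ units to $\rho_s(a)$ in timestep $s$ of the first frame. This flow waits for the second frame and then follows $g_{a,s}$. Every pair delivers at least $(1-3\beta)F$ units. The load is at most $1$ in the first frame and at most $(1+\beta)h+6\beta$ in the second. By taking subflows and convex combinations, the same load bounds suffice for every demand matrix with row and column sums at most $(1-3\beta)F$.

The protocol collects the demand that arrives during a frame and routes it in the next two frames. Each edge serves two batches, one for spraying and one for delivery. After scaling, the protocol guarantees throughput
\[
\frac{1-3\beta}{1+(1+\beta)h+6\beta}\ge\frac{1-3\beta}{(1+4\beta)(h+1)}\ge\frac{1-\eps}{h+1}.
\]
It is online, and its latency is at most $3F=O(\eps^{-7}hN^{1/h})$. A flow for a batch that meets the two load bounds can be found by solving a multicommodity flow linear program of polynomial size. Every path can be required to have $h+1$ hops by adding a hop counter to the vertices.
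\end{proof}

\section{Optimality}\label{sec:lower}

The following counting bound is a version of the lower bound of Wilson et al.~\cite{breaking}. We prove it here because we need it for arbitrary protocols and for $h$ growing with $N$.

\begin{lem}\label{lem:lower}
Suppose that a protocol guarantees throughput $r>0$ with maximum latency $L$. Then $L\ge\log_2N$. If $(h+2)r\ge1+\eta$, where $1\le h\le\log_2N$ and $0<\eta\le1$, then $L\ge\frac\eta{4e}hN^{1/h}$.
\end{lem}

\begin{proof}
A source can reach at most $2^L$ nodes in $L$ timesteps, so $L\ge\log_2N$.

For $j\in\{1,\dots,N-1\}$, consider the demand in which every node $a$ sends $r$ units to $a+j\pmod N$ in each of $n$ consecutive timesteps. The total capacity available to it is at most $N(n+L)$.

Call the sequence of hops of a path its \emph{route}. At most $N(n+L)\binom{L-1}i$ usable routes have $i+1$ hops, since a route is determined by its first hop and the times of the others. Each route carries at most one unit and is useful for at most one $j$. Charge $h+2$ hops to every unit of flow, and refund $h+1-i$ if its route has $i+1\le h+1$ hops. Averaging over $j$ gives
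\[
(h+2)rNn-\frac{N(n+L)}{N-1}\sum_{i=0}^h(h+1-i)\binom{L-1}i\le N(n+L).
\]
Let $n\to\infty$. Since $h+1-i\le\binom{h+1}{h-i}$ and $h\le L$, Vandermonde's identity yields
\[
\eta(N-1)\le\binom{L+h}h\le\Big(\frac{2eL}h\Big)^h.
\]
Thus $L\ge\frac h{2e}(\eta N/2)^{1/h}\ge\frac\eta{4e}hN^{1/h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
Let $h$ be the largest integer in $[1,\log_2N]$ with $\frac1{h+1}\ge(1-\eps)r$. It exists because $r\le\frac12$. The protocol for this $h$ has throughput at least $(1-2\eps)r$. If $h=\lfloor\log_2N\rfloor$, then $hN^{1/h}\le4\log_2N\le4L$. Otherwise $(h+2)r>1+\eps$, and Lemma~\ref{lem:lower} gives $hN^{1/h}\le4eL/\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exponent}]
For $h=\lfloor1/r\rfloor-1$ we have $\frac1{h+2}<r<\frac1{h+1}$. Apply Theorem~\ref{thm:main}.1 with $\eps=1-(h+1)r$, and Lemma~\ref{lem:lower} with $\eta=(h+2)r-1$.
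\end{proof}

\section{Derandomized Construction}\label{sec:derand}

This section proves Theorem~\ref{thm:main}.3. The schedule adds one spraying phase to the elementary basis schedule of~\cite{orn}, in which a path corrects its address one digit at a time. The spraying phase must scatter any set of sources whose destinations share a suffix. We first construct maps with this property.

\subsection{Linear Splitters}

\begin{dfn}
A family of linear maps $H_y:\F_2^n\to\F_2^m$, indexed by a uniformly random seed $y$, is a \emph{$(t_0,\gamma)$-splitter} if for every integer $t\ge t_0$ and every $A\subseteq\F_2^n$ with $|A|\le t2^m$,
\[
\E_y\sum_z\big(|A\cap H_y^{-1}(z)|-t\big)^+\le\gamma|A|.
\]
\end{dfn}

We call the sum the \emph{overflow}. It is the number of points that must be deleted to leave at most $t$ in each fiber, so refining the fibers cannot increase it.

Splitters compose in the way that extractors do~\cite{wz,rrv}. Suppose $H'$ is a $(t_0,\gamma')$-splitter with $m'$ output bits and $H$ is a $(t_02^{m'},\gamma)$-splitter. Then their concatenation, with independent seeds, is a $(t_0,\gamma+\gamma')$-splitter. To see this, trim each fiber of $H$ to $t2^{m'}$ points, and apply $H'$ to each trimmed fiber.

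We use the following case of the strong linear extractors of Trevisan and of Raz, Reingold and Vadhan.

\begin{thm}[\cite{trevisan,rrv}]\label{thm:ext}
For large $n$, $\log^3n\le k\le n$ and $m\le k/2$, there is a polynomial-time computable family of linear maps $E_y:\F_2^n\to\F_2^m$, with seed length $O(\log^2n)$, such that the following holds. If $x$ is uniform on a set of at least $2^k$ points, then $(y,E_y(x))$ is within total variation distance $1/n$ of uniform.
\end{thm}

This family is a $(2^k,1/n)$-splitter. A set of fewer than $2^k$ points has no overflow. For a larger set $A$, the expected excess over the mean fiber size $|A|2^{-m}\le t$ is at most $|A|/n$.

\begin{lem}\label{lem:splitter}
For every $\gamma>0$ there is an integer $c$ such that, for large $n$ and $\lceil\log^3n\rceil\le m\le n$, there is a polynomial-time computable $(2^c,\gamma)$-splitter with $m$ output bits and seed length $O(\log^3n)$.
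\end{lem}

\begin{proof}
We begin with $m_0=\lceil\log^3n\rceil$ output bits, using almost universal hashing as in~\cite{sz}. Let $p_x$ be the polynomial whose coefficients are the bits of $x$. Choose $v,v'$ uniformly from the field with $2^{m_0+2\lceil\log_2n\rceil}$ elements, and output the first $m_0$ bits of $v'p_x(v)$. This map is linear in $x$, and two distinct points collide with probability at most $(1+1/n)2^{-m_0}$.

Let $A_z$ be the fibers in $A$. Put $\xi=|A|2^{-m_0}\le t$ and $\alpha=2^{-c/2}$, so that $t\ge\alpha^{-2}$. Then $\E\sum_z|A_z|^2\le|A|(1+\xi+\xi/n)$. If $\xi\le\alpha t$, the expected overflow is at most $\E\sum_z|A_z|^2/t\le3\alpha|A|$. Otherwise $\xi\ge1/\alpha$, and by Cauchy--Schwarz it is at most
\[
\E\sum_z\big||A_z|-\xi\big|\le\sqrt{2^{m_0}|A|(1+\xi/n)}\le|A|\sqrt{\alpha+1/n}.
\]
For large $c$, we therefore have a $(2^c,\gamma/2)$-splitter.

Given a splitter with $m'<m$ output bits, compose it with the extractor of Theorem~\ref{thm:ext} having $k=m'$ and $\min\{\lfloor m'/2\rfloor,m-m'\}$ output bits. After $O(\log n)$ such steps we reach $m$ bits. They add $O(\log^3n)$ to the seed length and $O(n^{-1}\log n)$ to the error.
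\end{proof}

\subsection{The Schedule}

Let $N=2^n$ with $n=h\lambda$. Identify each node with a string of $h$ digits in $\F_2^\lambda$. Put $\gamma=\eps^2/8$, and take $c$ from Lemma~\ref{lem:splitter} with error $\gamma/h^2$. Concatenate $h-1$ splitters with output lengths $\lambda-c,\lambda,\dots,\lambda$. For large $n$, their independent seeds fit in one digit $y$. We obtain maps $H_y$ with $n-\lambda-c$ output bits. For each $1\le j<h$, the first $j\lambda-c$ bits form a $(2^c,\gamma/h)$-splitter.

We may assume that every $H_y$ is surjective. Indeed, go through its rows in order, and replace any row in the span of the earlier rows by a row outside that span. This only refines the fibers of each prefix.

Let $\Lambda=2^{\lambda+c}$. The \emph{spraying graph} joins each node $a$ to the nodes
\[
(y,\,w,\,H_y(a)),\qquad y\in\F_2^\lambda,\ w\in\F_2^c.
\]
By surjectivity, this bipartite graph is $\Lambda$-regular on both sides. It can therefore be decomposed into $\Lambda$ permutations in polynomial time. These form the first phase of the schedule.

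There follow $h$ phases, for the digits $h,h-1,\dots,1$ in that order. The phase for a digit adds each element of $\F_2^\lambda$ to that digit in $2^c$ different timesteps. We regard the resulting $2^c$ parallel edges as one \emph{link} of capacity $2^c$. The period is $(h+1)\Lambda$.

A pair $(a,b)$ has $\Lambda$ \emph{candidate paths}. Each takes one spraying edge from $a$ and then sets the digits, one phase at a time, to those of $b$. For a demand matrix $B$, let $|B|$ be the sum of its entries. Let $x_B$ be the load when each pair divides its demand equally among its candidate paths.

\begin{lem}\label{lem:overflow}
If $B$ has row and column sums at most $s\Lambda$, then each spraying edge has load at most $s$, and
\[
\sum_{\text{links }e}\big(x_B(e)-s2^c\big)^+\le\gamma|B|.
\]
\end{lem}

\begin{proof}
The first claim is immediate. In the second, the left side is convex in $B$ and the right side is linear. So we may assume that $s=1$ and that $B$ is $\Lambda$ times a partial permutation matrix. Each candidate path of a matched pair then carries one unit.

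In the phase for digit $j+1$, the link used by a path is determined by, and determines, the suffix $(b_{j+1},\dots,b_h)$ of its destination and the first $j+1$ digits of $(y,w,H_y(a))$. For $j=0$, these fix the destination and $y$, so the load is at most $2^c$.

For $j\ge1$, fix the suffix, and let $A$ be the set of sources whose destinations have that suffix. Then $|A|\le2^{j\lambda}=2^c\cdot2^{j\lambda-c}$. For fixed $y$ and $w$, the link loads are the sizes of the fibers in $A$ of the first $j\lambda-c$ bits of $H_y$. Summed over $y$ and $w$, their overflow above $2^c$ is at most $\Lambda|A|\gamma/h$. Summing over suffixes and over $j$ proves the lemma.
\end{proof}

\subsection{Routing with Congestion Signals}

\begin{proof}[Proof of Theorem~\ref{thm:main}.3]
Both protocols collect the demand $B$ of one period and route it in the next. Their latency is at most $2(h+1)\Lambda=O_{h,\eps}(N^{1/h})$.

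For (a), use all candidate paths equally. At rate $\frac1{h+1}$, Lemma~\ref{lem:overflow} applies with $s=1$. A link $e$ discards at most $(x_B(e)-2^c)^+$, so the total discarded is at most $\gamma|B|\le\eps|B|$.

For (b), the matrix $B$ has row and column sums at most $(1-\eps)\Lambda$. Initially all pairs with positive demand are \emph{active}. In each round, every active pair announces an equal share of its demand along each candidate path. A link reports that it is \emph{hot} if the announced load exceeds $(1-\eps/2)2^c$. If at most an $\eps/2$ fraction of a pair's paths contain a hot link, the pair divides its demand equally among the other paths and becomes inactive.

Let $B'$ be the active demand in some round. A hot link satisfies $x_{B'}(e)\le\frac2\eps\big(x_{B'}(e)-(1-\eps)2^c\big)$. By Lemma~\ref{lem:overflow}, at most $2\gamma|B'|/\eps$ of the announced flow meets a hot link. The pairs that stay active therefore have total demand at most $4\gamma|B'|/\eps^2=|B'|/2$. After $O(\log N)$ rounds the active demand is below $\frac12$. Then no link is hot, and all remaining pairs finish.

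To check feasibility, fix a link and consider the first round in which it is not hot. Every pair that eventually uses the link is active in that round. Each such pair exceeds its announced share by a factor of at most $(1-\eps/2)^{-1}$. So the final load is at most $2^c$. A spraying edge has final load at most $(1-\eps)/(1-\eps/2)\le1$.
\end{proof}

\section{Static Networks}\label{sec:static}

We now prove Theorem~\ref{thm:static}. Write $q=d-1$. In any $d$-regular graph, a ball of radius $t$ has $O(q^t)$ nodes, so the average distance is at least $\log_qN-O(1)$. Routing $r/N$ units between all pairs thus requires $rN(\log_qN-O(1))\le dN$. This proves the first statement.

In the rest of this section, $G$ is a uniformly random $d$-regular graph. A \emph{walk} is nonbacktracking, although we allow backtracking where two walks are concatenated. Loads count repeated traversals. Let $P_t(x,y)$ be the probability that a random $t$-step walk from $x$ ends at $y$. The matrix $P_t$ is symmetric and doubly stochastic. Fix $\theta$ with $q^{-1/2}<\theta<q^{-1/4}$. Let $\ell$, $R$ and $S$ be the least positive integers such that
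\[
\theta^\ell\le\frac1{\sqrt N\log N},\qquad F:=dq^{R-1}\ge\ell^6,\qquad\theta^S\le\frac k{N\ell^2},\quad\text{where }k=\Big\lfloor\frac N{F^5}\Big\rfloor.
\]
Thus $\ell=\Theta(\log N)$ and $R,S=O(\log\log N)$. Implicit constants may depend on $d$ and $\theta$.

We use two standard properties, which hold with probability $1-o(1)$. First, by Friedman's theorem~\cite{friedman}, all nontrivial eigenvalues of $G$ have absolute value at most $2\sqrt q+o(1)$. Expressing $P_t$ through Chebyshev polynomials of the adjacency matrix~\cite{abls} then gives the operator norm bound
\begin{equation}\label{eq:spectral}
\norm{P_t-J}\le C\theta^t\qquad\text{for all }t\ge0,
\end{equation}
where $C$ is a constant and $J$ has all entries $1/N$. Second, for all but $\sqrt N$ starting nodes, the walks of length at most $2R$ have distinct endpoints. This follows from Markov's inequality, because the expected number of nodes within distance $2R$ of a cycle of length at most $4R$ is polylogarithmic. Call $G$ \emph{typical} if it has both properties.

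\subsection{Routing a Sparse List of Pairs}

Consider a list $(a_1,b_1),\dots,(a_k,b_k)$. Index $i$ is \emph{isolated} if the walks of length at most $2R$ from $a_i$ have distinct endpoints, and $a_i$ is at distance more than $4R$ from $a_j$ for every $j\ne i$. Let $I$ be the set of isolated indices.

The \emph{backward walk} from $b$ is a random $S$-step walk from $b$ followed by a fresh $\ell$-step walk. Let $\chi_i$ be the probability that the backward walk from $b_i$ comes within distance $R$ of some $a_j$. For a link $e$, let $M(e)$ be the sum over all $i$ of the expected number of times that the $\ell$-step part of this walk traverses $e$ in reverse.

\begin{lem}\label{lem:list}
With probability $1-o(1)$, every list of $k$ pairs has a flow of value at least $|I|-\sum_i\chi_i-o(k)$ with the following properties.
\begin{enumerate}
\item The flow for index $i$ runs from $a_i$ to $b_i$ and has value at most $1$. Each of its paths has an initial part of $R+S$ steps, a middle part of $\ell$ steps, and a final part of $S$ steps.
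\item The initial parts for index $i$ form a subflow of the random $(R+S)$-step walk from $a_i$. The final parts form a subflow of the reversed random $S$-step walk from $b_i$.
\item The middle parts place total load at most $M(e)$ on each link $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a list. We may assume $I\ne\emptyset$.

\textbf{Exposing the graph.}
A \emph{gate} is the last edge of an $R$-step walk from some $a_i$ with $i\in I$. Each isolated index has $F$ gates. Let $Z$ be the set of their $F|I|$ outer endpoints, and let $H$ be $G$ with the gates deleted. In $H$, the inner endpoints have degree $1$ and the nodes of $Z$ have degree $q$.

Reattach the nodes of $Z$ to the inner endpoints arbitrarily, $q$ to each. This permutes subtrees among the radius-$2R$ balls of the isolated sources and leaves the balls of the other sources unchanged. The result is a simple $d$-regular graph with the same $I$ and $H$, and every graph with this $I$ and $H$ arises in this way. Given $I$ and $H$, we may therefore generate $G$ by a uniformly random bijection from $F|I|$ \emph{slots}, $F$ for each isolated index, to $Z$. A bar will denote expectation over this bijection.

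\textbf{The flow.}
Define the following flows, all of which use only walks in $H$.
\begin{itemize}
\item $\alpha_z$ gives weight $q^{-S}$ to each $S$-step walk from $z\in Z$.
\item $\mu_{xy}$ gives weight $N/(dq^{\ell-1})$ to each $\ell$-step walk from $x$ to $y$. If its value exceeds $1$, it is scaled down to value $1$.
\item $\omega_b$ gives weight $1/(dq^{S-1})$ to each $S$-step walk ending at $b$.
\end{itemize}
Each has value at most $1$. Write $\alpha_z[x]$ for the weight ending at $x$, and $\omega_b[y]$ for the weight starting at $y$. Concatenating the three kinds of walk and multiplying their weights gives a flow $f_{zb}$ of value at most $1$. Its middle parts have load vector
\[
m_{zb}=\sum_{x,y}\alpha_z[x]\,\omega_b[y]\,\mu_{xy},\qquad\norm{m_{zb}}_1\le\ell.
\]
For each slot of index $i$, send $1/F$ units from $a_i$ to the assigned node $z$, and continue according to $f_{zb_i}/F$. Omit any portion that does not reach $b_i$. Let $V$ be the total value and $U$ the total load of the middle parts.

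\textbf{Concentration.}
Let $Y=V-\norm{U-\bar U}_1$. Exchanging the nodes assigned to two slots changes $Y$ by at most $6\ell/F$. Azuma's inequality for random permutations~\cite{maurey} gives
\[
\Pr\big[Y<\bar Y-k/\ell\ \big|\ I,H\big]\le\exp\Big(-\frac{(k/\ell)^2}{2kF(6\ell/F)^2}\Big)\le e^{-k\ell^2/72}.
\]
This holds for every $I$ and $H$, and there are only $N^{2k}$ lists. So with probability $1-o(1)$, the graph $G$ is typical and $Y\ge\bar Y-k/\ell$ for all lists. Fix such a $G$. The barred quantities depend only on $I$ and $H$, and we now bound them using the typical graph $G\supseteq H$.

\textbf{Fluctuation of the load.}
For a link $e=(v,v')$, counting walks through $e$ gives
\[
m_{zb}(e)\le O(N)\sum_{j=0}^{\ell-1}(P_SP_j)(z,v)\,(P_{\ell-1-j}P_S)(v',b).
\]
By Cauchy--Schwarz,~\eqref{eq:spectral}, and $N\theta^{2\ell}\le1\le N\theta^{2S}$,
\[
\sum_{z\in Z}\norm{m_{zb}}^2
\le O(N^2\ell)\sum_{j=0}^{\ell-1}\Big(\frac1N+\theta^{2(S+j)}\Big)\Big(\frac1N+\theta^{2(S+\ell-1-j)}\Big)
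=O(N\ell^2\theta^{2S}).
\]
For a uniformly random permutation $\rho$ of $n$ points, $\sum_sc_{s,\rho(s)}$ has variance at most $\frac1{n-1}\sum_{s,z}c_{s,z}^2$~\cite{hoeffding}. Applying this to each coordinate of $U$ gives $\sum_e\operatorname{Var}U(e)=O(N\ell^2\theta^{2S})$. There are $dN$ links, so the mean of $\norm{U-\bar U}_1$ is $O(N\ell\theta^S)=O(k/\ell)$. Therefore
\begin{equation}\label{eq:Y}
V-\norm{U-\bar U}_1\ge\bar V-O(k/\ell).
\end{equation}

\textbf{Mean load and mean value.}
Let $\nu'(x)$ be the average of $\alpha_z[x]$ over $z\in Z$. Then
\[
\bar U=\sum_{i\in I}\sum_{x,y}\nu'(x)\,\omega_{b_i}[y]\,\mu_{xy},\qquad
\bar V=\sum_{i\in I}\sum_{x,y}\nu'(x)\,\omega_{b_i}[y]\,|\mu_{xy}|.
\]
Let $\nu$ be the endpoint distribution of an $(R+S)$-step walk in $G$ from a uniformly random isolated source. Then $\nu'\le\nu$, and~\eqref{eq:spectral} gives $|I|\cdot\norm{\nu-\bm u}_1\le C\theta^S\sqrt{N|I|}=O(k/\ell^2)$. Replacing $\nu'$ by $\bm u$ in the formula for $\bar U$ produces a vector that is at most $M$. Hence
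\begin{equation}\label{eq:M}
\norm{(\bar U-M)^+}_1=O(k/\ell).
\end{equation}

The quantity $\norm{\nu-\nu'}_1$ is the probability that the walk defining $\nu$ uses a gate after step $R$. By isolation, this requires a visit to $Z$ at some time $t\ge2R$. By~\eqref{eq:spectral} and $\theta^2\sqrt q<1$,
\[
\norm{\nu-\nu'}_1\le\sum_{t=2R}^{R+S}\Big(\frac{kF}N+C\theta^t\sqrt F\Big)=o(1).
\]
So replacing $\nu'$ by $\bm u$ changes $\bar V$ by $o(k)$. Moreover, for every $y$,
\[
\frac1N\sum_x|\mu_{xy}|\ge1-C\sqrt N\theta^\ell-\Pr[\text{an $\ell$-step walk from $y$ uses a gate}].
\]
A backward walk that uses a gate comes within distance $R$ of a source. It follows that $\bar V\ge|I|-\sum_i\chi_i-o(k)$.

Finally, discard flow until the middle load is at most $M$. This costs at most $\norm{(U-M)^+}_1$ in value. By~\eqref{eq:Y} and~\eqref{eq:M}, at least $\bar V-O(k/\ell)$ remains. Properties 1 and 2 hold by construction.
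\end{proof}

\subsection{Averaging over Lists}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
Fix a typical $G$ satisfying Lemma~\ref{lem:list}, and a permutation $\pi$. We route one unit from each $a$ to $\pi(a)$. All error terms below are uniform in $\pi$.

Draw $k$ pairs independently, with $a_i$ uniform and $b_i$ distributed as $P_S(\pi(a_i),\cdot)$. Then $b_i$ is also uniform. An index fails to be isolated with probability at most $N^{-1/2}+O(kF^4/N)=o(1)$.

A ball of radius $R$ has $O(F)$ nodes. For $j\ne i$, the node $a_j$ is uniform and independent of the backward walk from $b_i$. Given $a_i$, each position of that walk has point probabilities at most $1/N+C\theta^S$. Hence
\[
\E\chi_i\le(S+\ell+1)\cdot O(F)\cdot(k/N+C\theta^S)=o(1).
\]

Average the flows of Lemma~\ref{lem:list} over the random list and multiply by $N/k$. The result has value $(1-o(1))N$ and sends at most $P_S(\pi(a),b)$ units from $a$ to $b$. Extend it from $b$ to $\pi(a)$ along reversed $S$-step walks. Each step of a walk from a uniform node traverses a uniform link. So the load on every link is at most
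\[
\frac{\ell+R+3S}d=(1+o(1))\frac\ell d.
\]

The unrouted demand is at most $1$ per pair and totals $\eta N$, where $\eta=o(1)$. By the spectral gap, every set $W$ of at most $N/2$ nodes has at least $\kappa|W|$ outgoing links, for a constant $\kappa>0$. Every larger set satisfies $2\eta|W|\ge\eta N$. By the max-flow min-cut theorem, the unrouted flow can thus be moved from its sources, with load at most $1/\kappa$, so that each node holds at most $2\eta$. Do the same in reverse at the destinations.

What remains is a demand matrix with row and column sums at most $2\eta$. Route each pair $(x,y)$ by two $\ell$-step walks, through each intermediate node $v$ in proportion to $\min\{P_\ell(x,v),P_\ell(v,y)\}$. This is the VLB with leakage of~\cite{universal}. By~\eqref{eq:spectral} these minima sum to $1-o(1)$, so the added load is $O(\eta\ell)$.

The total load is $(1+o(1))\ell/d$, and $\ell=(1+o(1))\ln N/(2\ln(1/\theta))$. Letting $\theta$ decrease to $q^{-1/2}$ completes the proof.
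\end{proof}

\section{Conclusion}

A fixed connection schedule can serve every demand with one hop more than the uniform demand requires, and one schedule can do so at all latency scales. We end with two consequences and the questions that remain.

\subsection{Multiple Traffic Classes}

Mixed workloads were the motivation for universal schedules in~\cite{universal}. Suppose that class $h$ has rate $r_h$ and tolerates the latency of protocol $h$ in Theorem~\ref{thm:main}.1. Give that protocol a share $(h+1)r_h/(1-\eps)$ of every edge. All classes are then served together whenever
\[
\sum_h(h+1)\,r_h\le1-\eps.
\]
The corresponding condition in~\cite{universal} is $\sum_h2h\,r_h\le1-\eps$.

\subsection{Indivisible Packets}

For constant throughput, the guarantee does not depend on splitting packets. Fix $h_0$, and repeat each permutation of the schedule $B=\lceil2(h_0+1)/\eps\rceil$ times, forming links of capacity $B$. Let $h\le h_0$. Suppose that unit packets arrive at rate at most $(1-\eps)^2/(h+1)$ per source and per destination, averaged over each lengthened frame. Our fractional flow then has load at most $(1-\eps)B$ on each link, and its paths have $h+1$ hops.

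The rounding theorem of Karp et al.~\cite{karp} turns a fractional routing on paths with $h+1$ links into one path per packet, increasing each load by at most $h+1$. Each link serves two batches, so its load stays at most $B$. Thus every packet is delivered within $O_{\eps,h_0}(N^{1/h})$ timesteps, including all queueing, and each physical edge carries at most one packet.

\subsection{Open Questions}

Corollary~\ref{cor:exponent} excludes the rates $r=\frac1{h+1}$. For $h\ge2$, our results place the optimal latency at exactly this rate between $\Omega(N^{1/h})$ and $O(N^{1/(h-1)})$. Also, our explicit schedule serves a single value of $h$, while our universal schedule is random, and we do not know how to certify it efficiently. It would be useful to have an explicit schedule with the guarantee of Theorem~\ref{thm:main}.1.

\end{document}
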